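\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\detp}{\det\nolimits'}

\begin{document}
\title{Hill's formula for degenerate orbits and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hill's formula expresses the characteristic polynomial of the monodromy operator $P$ of a periodic orbit through the Hessian of the action. It fixes the parity of the Morse index of a nondegenerate orbit, while for a degenerate orbit both sides vanish. For discrete and continuous Lagrangian systems we give a version in which neither side ever vanishes, and we compute the change of the Morse index under Routh reduction for any Jordan structure of $P$. We then solve the converse problem. For every symplectic $P$ we find all Morse indices which occur with it, for continuous systems with any prescribed holonomy and for discrete systems with any prescribed period.
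\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Hill's memoir on the lunar perigee \cite{Hill} obtains the multipliers of the scalar equation
\begin{equation}\label{hilleq}
\ddot u=U(t)u,\qquad U(t+\tau)=U(t),
\end{equation}
from an infinite determinant, whose convergence was established by Poincar\'e. Bolotin and Treschev \cite{BT}, continuing their earlier work and that of MacKay and Meiss \cite{MM}, treat periodic orbits with $m$ degrees of freedom in two settings:
\begin{itemize}
\item[--] continuous Lagrangian systems (CLS), strictly convex in the velocity;
\item[--] discrete Lagrangian systems (DLS) with the twist condition.
\end{itemize}
Let $P$ be the monodromy operator and $h_\rho$ the second variation of the action on fields which are multiplied by $\rho$ over a period. In both settings
\begin{equation}\label{hill}
\rho^{-m}\det(P-\rho I)=\sigma(-1)^m\beta\det h_\rho ,
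\end{equation}
where $\beta>0$ and $\sigma=\pm1$ is an orientation sign. Put $h=h_1$, and let $e$ be the number of real multipliers greater than $1$, counted with multiplicity. For a nondegenerate orbit \eqref{hill} gives $(-1)^e=\sigma(-1)^{m+\ind h}$, which is a test for instability.

Identities like \eqref{hill} are now available for elliptic operators \cite{For,BFK}, Hamiltonian systems \cite{HW,HOW}, indefinite Lagrangians \cite{PW} and control problems \cite{Bar}. We address two other questions. What replaces \eqref{hill} when both sides vanish? And what is the complete set of relations between $P$ and the Morse index?

The first question is answered in \cite{BT} when $\Ker(P-I)$ is isotropic, all Jordan blocks at $1$ have size two, and certain auxiliary matrices are invertible. Already the first assumption fails for orbits of the spatial three-body problem with non-zero angular momentum. Let $\omega$ be the symplectic form, and put
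\begin{equation}\label{b}
\nu(\rho)=\dim\Ker(P-\rho I),\qquad b_\rho(u,v)=\omega(\rho^{-1}Pu-u,v).
\end{equation}
We show that for every orbit and every $\rho\ne0$
\begin{equation}\label{hill2}
\rho^m\detp b_\rho=\sigma(-1)^{m+\nu(\rho)}\beta\detp h_\rho\ne0,
\end{equation}
where the prime means that the kernel is removed. For $\nu(\rho)=0$ this is \eqref{hill}. We also find the exact change of the Morse index under Routh reduction, assuming only that the reduced system is defined.

Our main results answer the second question. For $\rho\in S^1\setminus\{1\}$ define a Hermitian form and an integer by
\begin{equation}\label{d}
q_\rho(u,v)=\frac{\omega\bigl((P-\rho I)u,(P-I)\bar v\bigr)}{\rho-1},\qquad
d(\rho)=\ind q_\rho+\nu(1)-m,
\end{equation}
and put $d(1)=0$. Let $P$ be any symplectic operator and $j$ any integer. Then a CLS with monodromy conjugate to $P$ and Morse index $j$ exists if and only if
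\begin{equation}\label{cont}
j+d(\rho)\ge0\quad\text{for all }\rho\in S^1 .
\end{equation}
Such a DLS of period $n$ exists if and only if
\begin{equation}\label{disc}
0\le j+d(\rho)\le mn-\nu(\rho)\quad\text{for all }\rho\in S^1 .
\end{equation}
The sign $\sigma$ is then dictated by \eqref{hill2}. If $\sigma=1$, the CLS can be taken in the form \eqref{hilleq} with a symmetric matrix $U(t)$.

The necessity of these conditions is classical in substance, since $j+d(\rho)$ is Bott's index function \cite{Bott}. Its computation from $P$ is studied in \cite{Dui,CD,BTZ,Long}. To our knowledge the sufficiency is new. Carath\'eodory observed that for $m>1$ a minimizer need not have real positive multipliers (see \cite{Ure}); condition \eqref{cont} with $j=0$ says exactly what can occur. For $n=1$ the discrete problem is an inverse eigenvalue problem for real palindromic quadratic matrix polynomials. The results of \cite{BM,DDMP} on that problem concern algebraically closed fields, where there are no signs or indices. Counting conditions of a similar kind appear for indefinite Riccati inequalities \cite{Bara}.

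The closest predecessors of \eqref{hill2} are the formulas for Schr\"odinger determinants with zero modes removed \cite{MT,FFG}, and we use the same idea of lifting the degeneracy by a perturbation. The sign in \eqref{hill2} at $\rho=1$ can also be found from the normal forms in \cite{Long}; see \cite{PWY} for related instability criteria. We do not treat the converse problem within narrower classes, such as billiards or reversible systems. For the latter there are further restrictions \cite{Ure,PW2}.

In \S\,\ref{s2} we fix notation and derive the index identities in the form that we need. In \S\,\ref{s3} we prove \eqref{hill2} and the reduction formula. The converse problem is solved for CLS in \S\,\ref{s4} and for DLS in \S\,\ref{s5}. Two geometric lemmas are proved in the Appendix.

\section{Linear Lagrangian systems}\label{s2}

\subsection{Discrete and continuous systems}

Only the variational equations of an orbit matter, so all systems below are linear, as in \cite[Definitions 2.1, 5.1]{BT}.

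A DLS of period $n\ge1$ consists of $n$-periodic sequences of real $m$-dimensional spaces $E_i$, symmetric operators $A_i\colon E_i\to E_i^*$, and invertible operators $B_i\colon E_i\to E_{i+1}^*$. Its action and its equations are
$$
h(\xi,\xi)=\sum_{i=0}^{n-1}\bigl(\langle A_i\xi_i,\xi_i\rangle-2\langle B_i\xi_i,\xi_{i+1}\rangle\bigr),\qquad
A_iu_i=B_{i-1}u_{i-1}+B_i^*u_{i+1}.
$$
We fix bases in the $E_i$ and put $\sigma\beta=\prod_{i=0}^{n-1}(\det B_i)^{-1}$, $\tau=n$, and $p_t(u)=-B_{t-1}u_{t-1}$.

A CLS of period $\tau$ consists of a smooth Euclidean bundle $E$ of rank $m$ over $\R/\tau\mathbb Z$, a metric covariant derivative $D$, and a smooth symmetric operator $U(t)$. Here
$$
h(\xi,\xi)=\int_0^\tau\bigl((D\xi,D\xi)+(U\xi,\xi)\bigr)\,dt,\qquad D^2u=Uu .
$$
Every periodic quadratic Lagrangian which is positive definite in the velocity has this form, up to a total derivative \cite[Proposition 5.1]{BT}. Let $Q$ be the holonomy of $D$. We put $\sigma=\det Q$, $\beta=e^{-m\tau}\det^2(e^\tau I-Q)$, $u_t=u(t)$, and $p_t(u)=Du(t)$.

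In both cases let $W$ be the $2m$-dimensional space of solutions, with
$$
\omega(u,v)=\langle p_t(v),u_t\rangle-\langle p_t(u),v_t\rangle,\qquad (Pu)_t=u_{t+\tau}.
$$
The form $\omega$ does not depend on $t$. Summation or integration by parts gives
\begin{equation}\label{green}
h(u,\xi)=\langle p_t(u),\xi_t\rangle\big|_0^\tau,\qquad u\in W.
\end{equation}

We complexify spaces when necessary and extend $h$ and $\omega$ bilinearly. Let $X_\rho$ be the space of fields with $\xi_{t+\tau}=\rho\xi_t$ (locally $W^{1,2}$ for a CLS), and let $h_\rho$ be the restriction of $h$ to $X_\rho\times X_{1/\rho}$. Its left kernel is $K_\rho=\Ker(P-\rho I)$ and its right kernel is $K_{1/\rho}$. Both have dimension $\nu(\rho)$, and $b_\rho$ has the same kernels. For $\rho\in S^1$ we write $\ind h_\rho$ for the negative index of the Hermitian form $h(\xi,\bar\xi)$ on $X_\rho$. The subscript of $h_1$ and $b_1$ is usually omitted.

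For a DLS, $\det h_\rho$ is computed in the coordinates $\xi_0,\dots,\xi_{n-1}$. For a CLS, write $\rho=e^{\alpha\tau}$ and identify $X_{\rho^{\pm1}}$ with $X_1$ by the factors $e^{\pm\alpha t}$. In the $W^{1,2}$ product, $h_\rho$ is represented by $(I-D^2)^{-1}(U-(D+\alpha)^2)$, which differs from $I$ by a compact operator. Then $\det h_\rho$ is the limit of the determinants of its compressions to the spectral subspaces $\{|D|\le l\}$ as $l\to\infty$. With these definitions \eqref{hill} holds for all $\rho\ne0$ \cite[Theorems 2.2, 5.2]{BT}.

\subsection{Invariant description of a DLS}\label{s22}

Put $L_t=\{u\in W:u_t=0\}$. These subspaces are Lagrangian. For a DLS they satisfy
\begin{equation}\label{chain}
L_i\cap L_{i+1}=0,\qquad L_{i+n}=P^{-1}L_i .
\end{equation}
For any symplectic operator $P$ on a symplectic space $(W,\omega)$, we call a sequence of Lagrangian subspaces satisfying \eqref{chain} a \emph{chain} of period $n$.

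\begin{lemma}\label{lchain}
Every chain comes from a DLS, which is unique up to isomorphism. Moreover, $B_i$ depends only on $L_i,L_{i+1}$, and $A_i$ only on $L_{i-1},L_i,L_{i+1}$.
\end{lemma}

\begin{proof}
We must take $E_i=W/L_i$, with $u_i$ the class of $u$. The operator $P$ identifies $E_{i+n}$ with $E_i$. The map $u\mapsto(u_i,u_{i+1})$ is an isomorphism onto $E_i\oplus E_{i+1}$, and both summands are Lagrangian. Hence
$$
\omega(u,v)=\langle B_iu_i,v_{i+1}\rangle-\langle B_iv_i,u_{i+1}\rangle
$$
for a unique invertible $B_i$. Comparing these expressions for $i-1$ and $i$, we see that $\langle B_{i-1}u_{i-1}+B_i^*u_{i+1},v_i\rangle$ is symmetric in $u,v$. It vanishes for $v\in L_i$, so it equals $\langle A_iu_i,v_i\rangle$ for a unique symmetric $A_i$.
\end{proof}

In particular, every $P$ is the monodromy of a DLS of period $2$ with any given $L_0$: choose $L_1$ transversal to $L_0$ and $P^{-1}L_0$.

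For a CLS take a sufficiently fine periodic partition $(t_i)$ of $\R$. The space of fields is the $h$-orthogonal sum of the space of broken solutions and the space of fields vanishing at all $t_i$, and $h$ is positive definite on the latter. The broken solutions form the DLS with chain $(L_{t_i})$, which we call the \emph{discretization}. It has the same $W$, $\omega$, $P$ and the same indices. In a parallel frame,
\begin{equation}\label{Bi}
B_i=(\Delta t_i)^{-1}\bigl(I+O(\Delta t_i)\bigr),\qquad \Delta t_i=t_{i+1}-t_i .
\end{equation}

\subsection{The $\rho$-index form}

The two statements of this subsection are versions of results of Morse and Bott; compare \cite{Dui,CD,BTZ}. We use a standard identity. If $g$ is a Hermitian form on a finite-dimensional space and $Y^g$ is the $g$-orthogonal complement of a subspace $Y$, then
\begin{equation}\label{lin}
\ind g=\ind g|_Y+\ind g|_{Y^g}+\dim(Y\cap Y^g)-\dim(Y\cap\Ker g).
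\end{equation}

\begin{proposition}\label{ptwo}
For distinct $\rho,\mu\in S^1$ the form
$$
q_{\rho,\mu}(u,v)=\frac{\mu}{\rho-\mu}\,\omega\bigl((P-\rho I)u,\overline{(P-\mu I)v}\,\bigr)
$$
is Hermitian, and
\begin{equation}\label{two}
\ind h_\rho=\ind h_\mu+\nu(\mu)-m+\ind q_{\rho,\mu}.
\end{equation}
In particular, $\ind h_\rho=\ind h+d(\rho)$.
\end{proposition}

\begin{proof}
It is enough to consider a DLS. The form $g=h(\xi,\bar\xi)-h(\eta,\bar\eta)$ on $X_\rho\oplus X_\mu$ has index $\ind h_\rho+mn-\ind h_\mu-\nu(\mu)$. Let $Y$ consist of the pairs with $\xi=\eta$ on $[0,n]$. Such fields vanish at $0$ and $n$, so $\dim Y=m(n-1)$. Also $g|_Y=0$ and $Y\cap\Ker g=0$.

A pair belongs to $Y^g$ exactly when $\xi-\eta$ agrees on $[0,n]$ with a solution $u$. Put $x=(P-\rho I)u$ and $y=(P-\mu I)u$. The boundary conditions become $x_0=(\rho-\mu)\eta_0$ and $y_0=(\rho-\mu)\xi_0$. Thus every $u$ occurs, and $Y^g/Y\cong W$. By \eqref{green}, on $Y^g$ we have
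$$
g=h(u,\bar\xi)+h(\eta,\bar u)
=\bar\rho\langle p_0(x),\bar\xi_0\rangle+\mu\langle p_0(\bar y),\eta_0\rangle
=\frac{\mu}{\rho-\mu}\,\omega(x,\bar y).
$$
Now \eqref{lin} gives $\ind g=\ind q_{\rho,\mu}+m(n-1)$, which is \eqref{two}.
\end{proof}

Consequently $d(\bar\rho)=d(\rho)$, and $d$ is constant on every arc free of multipliers. So \eqref{cont} and \eqref{disc} are finite sets of inequalities.

Let $h_D$ be the restriction of $h$ to the fields vanishing at $0$ and $\tau$. For a Lagrangian subspace $L\subset W$ put
$$
r(L)=\dim(L\cap P^{-1}L),\qquad
c(L)=\ind(-b)\big|_{\{u:\,Pu-u\in L\}}+r(L)-\dim(L\cap K_1).
$$

\begin{lemma}\label{ldir}
The nullity of $h_D$ is $r(L_0)$, and $\ind h=\ind h_D+c(L_0)$.
\end{lemma}

\begin{proof}
After discretization, apply \eqref{lin} to the domain $Y\subset X_1$ of $h_D$. The space $Y^h$ consists of the restrictions to $[0,\tau]$ of the solutions with $Pu-u\in L_0$. On it $h(u,u)=-b(u,u)$ by \eqref{green}. Finally, $Y\cap Y^h=L_0\cap P^{-1}L_0$ and $Y\cap\Ker h=L_0\cap K_1$.
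\end{proof}

\section{Arbitrary degeneracy in Hill's formula}\label{s3}

\subsection{Reduced determinants}

Fix $\rho\ne0$ and put $\nu=\nu(\rho)$. Choose bases $w_1,\dots,w_\nu$ of $K_\rho$ and $w_1',\dots,w_\nu'$ of $K_{1/\rho}$. Let $g$ be either $h_\rho$ or $b_\rho$. Determinants of forms on $W$ are taken in a symplectic basis. Choose continuous functionals with $\phi_i(w_l)=\phi'_i(w'_l)=\delta_{il}$, and define
$$
\detp g=\det g_0,\qquad g_0=g+\sum_i\phi_i\otimes\phi_i' .
$$
The form $g_0$ is nondegenerate. For any form $f$, of trace class in the infinite-dimensional case, we have
\begin{equation}\label{pert}
\det(g+\varepsilon f)=\varepsilon^\nu\detp g\cdot\det\bigl(f(w_i,w_l')\bigr)+O(\varepsilon^{\nu+1}).
\end{equation}
Indeed, regard forms as operators. Then $g_0^{-1}g=I-\Pi$, where $\Pi=\sum w_i\phi_i$ is a projection onto $K_\rho$. Hence
$$
\det(g+\varepsilon f)=\det g_0\cdot\det(I-\Pi+\varepsilon g_0^{-1}f),
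$$
and it remains to note that $\phi_l(g_0^{-1}fw_i)=f(w_i,w_l')$. For a CLS the last factor is a Fredholm determinant. The product rule passes to the limit because the compressions of $g_0-I$ converge in norm, and those of $g+\varepsilon f-g_0$ converge in trace norm.

By \eqref{pert}, $\detp g$ does not depend on the functionals. A change of bases multiplies $\detp h_\rho$ and $\detp b_\rho$ by the same factor. If $\rho=1$ and the basis $w_i=w_i'$ is real and orthonormal, then $\detp h$ is the product of the non-zero eigenvalues of the Hessian.

\begin{theorem}[Hill's formula for any orbit]\label{tA}
For every DLS or CLS and every $\rho\in\mathbb C\setminus\{0\}$,
$$
\rho^m\detp b_\rho=\sigma(-1)^{m+\nu(\rho)}\beta\detp h_\rho\ne0 .
$$
\end{theorem}

\begin{proof}
Perturb the coefficients $A_i,B_i$, or $U$, linearly in $\varepsilon$, so that $h$ becomes $h+\varepsilon f$. Identify the spaces of solutions by the data $(u_0,p_0)$. This identification is symplectic. Let $P^\varepsilon$ and $b_\rho^\varepsilon$ correspond to the perturbed system.

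Take $w\in K_\rho$ and $w'\in K_{1/\rho}$, and let $w^\varepsilon$ be the perturbed solution with the data of $w$. Subtracting the identities \eqref{green} for $w^\varepsilon$ and for $w'$, we obtain
$$
\varepsilon f(w^\varepsilon,w')=\omega(w,w')-\omega(P^\varepsilon w,Pw')=-b_\rho^\varepsilon(w,w').
$$
Therefore
$$
\det b^\varepsilon_\rho=(-\varepsilon)^\nu\detp b_\rho\cdot\det\bigl(f(w_i,w_l')\bigr)+O(\varepsilon^{\nu+1}).
$$
The left-hand side of \eqref{hill} for the perturbed system is $\rho^m\det b_\rho^\varepsilon$. By \eqref{pert}, comparison of the coefficients of $\varepsilon^\nu$ proves the theorem, provided that some $f$ pairs $K_\rho$ and $K_{1/\rho}$ nondegenerately.

Any two subspaces $F,F'\subset\mathbb C^s$ of equal dimension are paired nondegenerately by some symmetric form. To see this, complete a basis of $F\cap F'$ to bases of $F$ and $F'$, make the common vectors orthonormal, and pair the added vectors with each other. Since nondegeneracy is the non-vanishing of a polynomial, the form can be chosen real.

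For a DLS this suffices: $f$ can be any symmetric form in $(\xi_0,\xi_1)$, and a solution is determined by $(u_0,u_1)$.

For a CLS we have $f=\int_0^\tau(U_1\xi,\eta)\,dt$, which is of trace class. If $|\rho|=1$, take $U_1=I$. Otherwise $\omega(u,\bar v)=0$ for $u,v\in K_\rho$. Choose $t$ near which the evaluation maps on $K_\rho$ and $K_{1/\rho}$ have constant rank. If $u\in K_\rho$ and $u(t)=0$, constancy of the rank gives $Du(t)=v(t)$ for some $v\in K_\rho$. Then $0=\omega(u,\bar v)=-|Du(t)|^2$, so $u=0$. The same holds for $K_{1/\rho}$. Thus both spaces embed in the fibre at $t$, and we take a suitable $U_1$ concentrated near $t$.
\end{proof}

\subsection{Application to stability}

Let $N=\Ker(P-I)^{2m}$. Denote by $b_N$ the symmetric part of $b|_N$, and by $\widehat P$ the restriction of $P$ to the symplectic complement $N^\omega$.

\begin{corollary}\label{csign}
For every periodic orbit,
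\begin{gather}
\det(\widehat P-I)\,\detp b_N=\sigma(-1)^{m+\nu(1)}\beta\detp h,\notag\\
(-1)^e=\sigma(-1)^{m+\nu(1)+\ind h+\ind b_N}.\label{sign}
\end{gather}
If the right-hand side of \eqref{sign} is $-1$, the orbit is exponentially unstable.
\end{corollary}

\begin{proof}
The splitting $W=N\oplus N^\omega$ gives $\detp b=\det(\widehat P-I)\detp(b|_N)$. We have $b_N(u,v)=b(Tu,v)$, where $T=(I+P^{-1})/2$ is unipotent on $N$ and is the identity on $K_1$. So $\Ker b_N=K_1$ and $\detp b_N=\detp(b|_N)$. For \eqref{sign}, take a real basis $w_i=w_i'$ and compare signs.
\end{proof}

\subsection{Routh reduction and the Morse index}

Let $V\subset K_1$ be any real isotropic subspace, and put $k=\dim V$ and $F_t=\{w_t:w\in V\}$. For a non-commutative symmetry, one can take any isotropic subspace of the span of the symmetry fields. We recall the Routh system and its action $h^\perp$ from \cite{BT}.

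For a DLS it is defined when the symmetric forms $G_i(w,w')=\langle B_iw_i,w'_{i+1}\rangle$ on $V$ are nondegenerate. Then $E_i=F_i\oplus E_i^\perp$, where $E_i^\perp$ is the annihilator of $B_{i-1}F_{i-1}$, and $B_i^\perp$ is the restriction of $B_i$. For $\rho\in S^1\setminus\{1\}$ the form $h_\rho$ is isomorphic to the orthogonal sum of $h_\rho^\perp$ and the form
\begin{equation}\label{Z}
\sum_{i=0}^{n-1}G_i(\lambda_{i+1}-\lambda_i,\bar\lambda_{i+1}-\bar\lambda_i),\qquad \lambda_i\in V\otimes\mathbb C,\quad\lambda_n=\rho\lambda_0;
\end{equation}
see \cite[\S\,3.9]{BT}. We put $z=\sum_{i=0}^{n-1}\ind G_i$.

For a CLS, $V\cap L_t\ne0$ only at finitely many moments of a period. The orthogonal complements $E_t^\perp$ of $F_t$ at the other moments extend to a smooth bundle. The Routh system is a CLS on this bundle, and its covariant derivative is the projection of $D$ \cite[Lemma A.1]{BT}. We put $z=\sum_{0\le t<\tau}\dim(V\cap L_t)$.

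In both cases, projection along $F_t$ identifies $V^\omega/V$ with the space of solutions of the Routh system \cite[Theorems 3.1, 6.2]{BT}. The identification is symplectic. Indeed, subtracting elements of $V$, we can assume that $u_t,v_t\in E_t^\perp$ at a chosen non-exceptional $t$. Then the reduced momenta are the restrictions of $p_t(u),p_t(v)$ to $E_t^\perp$.

\begin{theorem}\label{tC}
Let $N_V=\{u\in W:Pu-u\in V\}$. Then $b$ is symmetric on $N_V$, and
\begin{align}
\ind h_\rho^\perp&=\ind h_\rho-z,\qquad\rho\in S^1\setminus\{1\},\label{r1}\\
\ind h^\perp&=\ind h-z+\ind b|_{N_V}+\rank\omega|_{V\times K_1}.\label{r2}
\end{align}
\end{theorem}

\begin{proof}
For $\rho\ne1$ the differences $\lambda_{i+1}-\lambda_i$ in \eqref{Z} are independent coordinates. This gives \eqref{r1} for a DLS.

For a CLS, enclose each exceptional moment $t$ in an interval $[t-\varepsilon,t+\varepsilon]$. Write $V=(V\cap L_t)\oplus V'$, and accordingly $w=\varepsilon^{-1}w^0+w'$. By \eqref{Bi}, the form $G_i$ of this interval satisfies
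$$
2\varepsilon G_i(w,w)\to|w'(t)|^2-|Dw^0(t)|^2\qquad(\varepsilon\to0).
$$
For small $\varepsilon$ it is therefore nondegenerate of index $\dim(V\cap L_t)$. Subdivide the rest of the period so finely that all other $G_i$ are positive definite. The discretization of the Routh system and the Routh system of the discretization have the same chain, $\{u\in V^\omega:u(t_i)\in F_{t_i}\}/V$. By Lemma \ref{lchain} they are isomorphic, and \eqref{r1} follows.

Now take $\rho\in S^1\setminus\{1\}$ which is not a multiplier. Since
$$
(\rho-1)q_\rho(u,v)=\omega\bigl((P^{-1}-I)(P-\rho I)u,\bar v\bigr),
$$
the kernel of $q_\rho$ is $K_1$, and the $q_\rho$-orthogonal complement of $V^\omega$ is $N_V$. Isotropy of $V$ gives $q_\rho(u,v)=b(\bar v,u)$ on $N_V$, so $b$ is symmetric there. The form $q_\rho^\perp$ of the Routh system is induced by $q_\rho|_{V^\omega}$, and $\dim(V^\omega\cap N_V)=\nu^\perp(1)+k$. Hence \eqref{lin} gives
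$$
\ind q_\rho=\ind q_\rho^\perp+\ind b|_{N_V}+\nu^\perp(1)+k-\dim(V^\omega\cap K_1).
$$
The Routh system has $m-k$ degrees of freedom, so this means that
$$
d(\rho)-d^\perp(\rho)=\ind b|_{N_V}+\rank\omega|_{V\times K_1}.
$$
Now \eqref{r2} follows from \eqref{r1} and Proposition \ref{ptwo}.
\end{proof}

Theorems 3.2 and 6.3 of \cite{BT} concern the case $V=K_1$, $\dim N=2k$, under further nondegeneracy conditions. In \cite[\S\,A.3]{BT} it is stated that the continuous results persist when fields from $V$ have zeros. The index formulas then need the term $z$. For example, take $\ddot u=-u$, $\tau=2\pi$ and $V=\R\sin t$. The Routh system has dimension zero, whereas $\ind h_\rho=2=z$ for $\rho\ne1$.

\section{The converse problem: continuous case}\label{s4}

\subsection{Realization theorem and model systems}

\begin{theorem}\label{tB}
Let $P\in\Sp(2m,\R)$, $j\in\mathbb Z$, $\tau>0$ and $Q\in\mathrm O(m)$. The following are equivalent.
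\begin{itemize}
\item[\rm(a)] There is a CLS of period $\tau$ with monodromy symplectically conjugate to $P$, holonomy conjugate to $Q$, and $\ind h=j$.
\item[\rm(b)] $\det Q=(-1)^{e+m+\nu(1)+j+\ind b_N}$, and $j+d(\rho)\ge0$ for all $\rho\in S^1$.
\end{itemize}
\end{theorem}

The implication (a)$\Rightarrow$(b) follows from Corollary \ref{csign} and Proposition \ref{ptwo}. We prove the converse in \S\,\ref{s43}. Rescaling time, we assume that $\tau=1$.

A \emph{model} is an equation $\ddot u=Uu$ with constant diagonal $U$, on the bundle defined by $(t+1,u)\sim(t,Ru)$, where $R$ is orthogonal and commutes with $U$. Thus $(Pu)(t)=Ru(t+1)$. We use direct sums of blocks in which $U$ is scalar and $R$ is $\pm1$ or a plane rotation. Fourier expansion shows that each eigenvalue $e^{i\varphi}$ of $R$ contributes as follows:
\begin{itemize}
\item[--] if $U=a^2>0$, it gives the multipliers $e^{i\varphi\pm a}$ and adds nothing to $\ind h_\rho$;
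\item[--] if $U=-a^2$ with $0\le a<\pi$, it gives the multipliers $e^{i(\varphi\pm a)}$ and adds to $\ind h_\rho$ the indicator function of the arc $\{e^{i\theta}:|\theta-\varphi|<a\}$.
\end{itemize}

\begin{lemma}\label{lmodel}
If $P$ has simple spectrum, there is a model with monodromy conjugate to $P$ and $\ind h_\rho=d(\rho)-\min d$.
\end{lemma}

\begin{proof}
The operator $P$ is a symplectic direct sum of a hyperbolic part, which is determined by its spectrum, and of elliptic $2\times2$ blocks. For $0<\theta<\pi$ there are two conjugacy classes of blocks with multipliers $e^{\pm i\theta}$. They are represented by the scalar models $(R,a)=(1,\theta)$ and $(-1,\pi-\theta)$, because the indices of these models jump in opposite directions at $e^{i\theta}$. The function $d$ is additive under direct sums. Hence it jumps by $\pm1$ at each multiplier on $S^1$, and the spectrum together with these jumps determines the conjugacy class of $P$.

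Put $\delta=d-\min d$. The components of the sets $\{\delta\ge l\}$, $l=1,2,\dots$, are open arcs whose indicator functions add up to $\delta$. Their endpoints are the multipliers on $S^1$, each occurring once. An arc is either centred at $\pm1$ or belongs to a pair of complex conjugate arcs. Take a scalar block for each arc of the first kind and a planar block for each pair. Add blocks with $U>0$ for the multipliers off $S^1$. The direct sum has the spectrum of $P$ and the index function $\delta$. So its monodromy is conjugate to $P$.
\end{proof}

\subsection{Some applications}

\begin{example}
Let $P$ have simple spectrum, and let $e^{\pm i\theta_l}$, $0<\theta_1<\dots<\theta_s<\pi$, be its multipliers on $S^1$. Let $\kappa_l=\pm1$ be the sign of $\omega(Pu,u)$ on the $l$th invariant plane. This sign is positive for the model $(R,a)=(1,\theta_l)$, so $d$ jumps by $-\kappa_l$ at $e^{i\theta_l}$. Condition \eqref{cont} becomes
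$$
j\ge\max\{0,\ \kappa_1,\ \kappa_1+\kappa_2,\ \dots,\ \kappa_1+\dots+\kappa_s\}.
$$
In particular, $P$ occurs with a positive definite second variation exactly when none of these sums is positive.
\end{example}

For nondegenerate orbits, Hill's formula is the only relation between the index and the multipliers themselves.

\begin{corollary}
Let $F(\rho)=\rho^{2m}F(1/\rho)$ be a monic real polynomial of degree $2m$ with $F(1)\ne0$, and let $j\ge0$. An equation \eqref{hilleq} with smooth symmetric $U$, characteristic polynomial $F$ and Morse index $j$ exists if and only if $(-1)^{m+j}F(1)>0$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{hill}. Conversely, realize $F$ by a sum of blocks with $U>0$ and scalar blocks with $R=-1$. This model has index zero, so its monodromy has $d\ge0$. Apply Theorem \ref{tB} with $Q=I$.
\end{proof}

\begin{corollary}
A pair $(P,j)$ consists of the linear Poincar\'e map and the Morse index of a closed geodesic on some Riemannian manifold of dimension $m+1$ if and only if \eqref{cont} holds.
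\end{corollary}

\begin{proof}
The normal Jacobi equation is a CLS. Conversely, given a CLS, take the metric $(1+(U(t)u,u))\,dt^2+|du|^2$, written in a parallel orthonormal frame, near the zero section of $E$. The zero section is a closed geodesic with the given normal Jacobi equation.
\end{proof}

\subsection{Proof of Theorem \ref{tB}}\label{s43}

Call $Z\in\mathfrak{sp}(W)$ \emph{non-negative} or \emph{positive} if the form $\mathscr K(x)=\frac12\omega(Zx,x)$ is so. Perturbation by such operators is familiar from Krein's stability theory. We use it in the following way.

Suppose a system on the bundle of a model is given for $0\le t\le1$ by a quadratic Hamiltonian $\mathscr H_t(u,p)$, strictly convex in $p$ and equal to the model Hamiltonian near $t=0,1$. Let $\Phi(t)$ be its fundamental matrix. Take a smooth non-decreasing function $\chi$, equal to $0$ near $t=0$ and to $1$ near $t=1$. The path $\Phi(t)e^{\chi(t)Z}$ is generated by
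$$
\mathscr H_t+\dot\chi(t)\,\mathscr K\circ\Phi(t)^{-1}.
$$
For non-negative $Z$ this is a Hamiltonian of the same kind. Its Legendre transform is a CLS, and the monodromy is multiplied on the right by $e^Z$. We call this operation \emph{insertion of $Z$}.

\medskip\noindent\emph{Step 1: simple spectrum.}
Start with the model of Lemma \ref{lmodel}. We have to raise its index by $l=j+\min d\ge0$. Insert the operator $Z$ with $\mathscr K=\frac{\pi l}2\bigl((u^1)^2+(p^1)^2\bigr)$, where $u^1,p^1$ are the first coordinate and momentum. Replace $R$ by $R\operatorname{diag}((-1)^l,1,\dots,1)$, which still commutes with $U$. These two changes together preserve $P$ and $L_0$.

On $[0,1]$ the system is still a sum of scalar systems, and only the first has changed. Each of its non-zero solutions makes $l$ additional half-turns in the phase plane. By convexity, solutions cross the axis $u^1=0$ only in the direction of these turns. So the solution vanishing at $0$ acquires exactly $l$ new zeros in $(0,1)$. By Sturm's oscillation theorem $\ind h_D$ increases by $l$. By Lemma \ref{ldir} so does $\ind h$.

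\medskip\noindent\emph{Step 2: arbitrary $P$.}
Choose $\mu\in S^1$ which is not an eigenvalue of $P$, and put $j_\mu=j+d_P(\mu)\ge0$. We claim that for all symplectic $P'$ near $P$,
\begin{equation}\label{open}
j_\mu+d_{P'}(\rho)-d_{P'}(\mu)\ge0\quad\text{for all }\rho\in S^1 .
\end{equation}
On a fixed small open arc around $\mu$ the left-hand side equals $j_\mu$. On the complementary compact arc it equals $j_\mu-m+\ind q_{\rho,\mu}$ by \eqref{two}, which applies because every $P'$ is a monodromy operator. This integer is lower semicontinuous in $(P',\rho)$, and it is non-negative for $P'=P$. The claim follows by compactness.

Positive operators form an open cone, and operators with simple spectrum are dense in $\Sp(2m,\R)$. So there is an arbitrarily small positive $Z$ such that $P'=Pe^{-Z}$ has simple spectrum. By \eqref{open} and Step 1, $P'$ is realized by a system with $\ind h_\mu=j_\mu$. Identify its space of solutions symplectically with the space of $P'$, and insert $sZ$, $0\le s\le1$. The monodromy $Pe^{(s-1)Z}$ never has the eigenvalue $\mu$, so $\ind h_\mu$ is constant. For $s=1$ the monodromy is $P$, and $\ind h=j_\mu-d_P(\mu)=j$.

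\medskip\noindent\emph{Step 3: holonomy.}
By \eqref{sign} and (b), the holonomy of this system has determinant $\det Q$. The following lemma, proved in \S\,\ref{a1}, completes the proof.

\begin{lemma}\label{lhol}
A CLS can be modified, without changing $P$ or $\ind h$, so that its holonomy is multiplied by any given element of $\mathrm{SO}(m)$.
\end{lemma}

\section{The converse problem: discrete case}\label{s5}

\begin{theorem}\label{tD}
Let $P\in\Sp(2m,\R)$, $j\in\mathbb Z$ and $n\ge1$. A DLS of period $n$ with monodromy symplectically conjugate to $P$ and $\ind h=j$ exists if and only if
$$
0\le j+d(\rho)\le mn-\nu(\rho)\quad\text{for all }\rho\in S^1 .
$$
\end{theorem}

Necessity follows from Proposition \ref{ptwo}, since $\dim X_\rho=mn$. The condition says that $j_-\le j\le j_+(n)$, where
$$
j_-=-\min d,\qquad j_+(n)=mn-\max(d+\nu).
$$
To prove sufficiency we study the functions $c$ and $r$ on the Lagrangian Grassmannian $\mathscr G$ of $W$.

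\subsection{The functions $c$ and $r$}

\begin{lemma}\label{lJ}
The Morse indices of chains of period $n$ with $L_0=L$ are exactly the integers in
$$
J_n(L)=[\,c(L),\ c(L)-r(L)+m(n-1)\,].
$$
\end{lemma}

\begin{proof}
By Lemma \ref{ldir} no other value occurs. For $n=1$ a chain exists exactly when $r(L)=0$, and its index is $c(L)$.

For $n\ge2$ consider an auxiliary DLS with $B_i=I$ and $A_i=\operatorname{diag}(a_1,\dots,a_m)$. Its form $h_D$ has the eigenvalues $a_s-2\cos(\pi l/n)$, where $1\le s\le m$ and $1\le l<n$. We can choose the $a_s$ so that its nullity is $r(L)$ and its index is any given number from $0$ to $m(n-1)-r(L)$. Pairs of Lagrangian subspaces are classified by the dimension of their intersection. Hence some symplectic isomorphism takes the auxiliary pair $(L_0,L_n)$ to $(L,P^{-1}L)$. Transport $L_0,\dots,L_n$ by it and extend the sequence by \eqref{chain}. By Lemma \ref{lchain} the form $h_D$ is unchanged, and Lemma \ref{ldir} applies.
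\end{proof}

\begin{lemma}\label{lext}
For all $L'$ near a given $L\in\mathscr G$,
\begin{equation}\label{semi}
c(L')\le c(L),\qquad c(L')-r(L')\ge c(L)-r(L).
\end{equation}
The sets $\{c=j_-\}$ and $\{c-r=j_+(1)\}$ are open and non-empty.
\end{lemma}

\begin{proof}
Vary $L_0$ in a chain of period $2$, keeping $L_1$ fixed. The form $h$ has constant nullity, so its index is locally constant. The index of $h_D$ is lower semicontinuous, and the sum of its index and nullity is upper semicontinuous. This gives \eqref{semi}. Since $J_2(L)$ is non-empty and lies in $[j_-,j_+(2)]$, we have $c\ge j_-$ and $c-r\le j_+(1)$ everywhere. So both sets are open.

By Theorem \ref{tB} there is a CLS with monodromy $P$ and index $j_-$. It has $h_\rho\ge0$ for some $\rho$. Thus $\ind h_D=0$ and $c(L_0)=j_-$.

Apply the same construction to $(W,-\omega,P)$, discretize, and change the signs of all $A_i,B_i$. The result is a DLS for $(W,\omega,P)$, of some period $n'$, with $h_\rho\le0$ for some $\rho$. For this system $\ind h=j_+(n')$ and $\ind h_D=m(n'-1)-r(L_0)$. Hence $c(L_0)-r(L_0)=j_+(1)$.
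\end{proof}

The next lemma is proved in \S\,\ref{a2}.

\begin{lemma}\label{lgr}
On a dense subset of $\mathscr G$ we have
$$
r\le\max\{0,\ \nu(1)-m,\ \nu(-1)-m\}.
$$
If $\nu(1)<m$ and $\nu(-1)<m$, then the set $\{r\le1\}$ is connected.
\end{lemma}

\subsection{Proof of Theorem \ref{tD}}

Suppose first that $\nu(\epsilon)\ge m$ for $\epsilon=1$ or $\epsilon=-1$. Then $\nu(-\epsilon)\le m$, and Lemma \ref{lgr} gives $L$ with $r(L)\le\nu(\epsilon)-m$. The interval $J_n(L)\subset[j_-,j_+(n)]$ contains at least $mn-\nu(\epsilon)+1$ integers. Condition \eqref{disc} at $\rho=\epsilon$ alone allows no more. So every admissible $j$ lies in $J_n(L)$, and Lemma \ref{lJ} applies.

Now let $\nu(\pm1)<m$. The set $\{r=0\}$ is dense. By Lemma \ref{lext}, $c$ takes both values $j_-$ and $j_+(1)$ on it. Suppose it omits an intermediate integer $a$. The closures of the non-empty sets $\{r=0,\ c<a\}$ and $\{r=0,\ c>a\}$ cover the connected set $\{r\le1\}$. So they have a common point $L$ with $r(L)\le1$. But by \eqref{semi}, near $L$ the function $c$ takes only the values $c(L)-1$ and $c(L)$ on $\{r=0\}$. This is a contradiction.

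Thus $c$ takes every integer value from $j_-$ to $j_+(1)$ on $\{r=0\}$. The corresponding intervals $J_n(L)$ contain all integers from $j_-$ to $j_+(n)$.\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lhol}}\label{a1}

Choose a short interval $\Delta\subset(0,\tau)$ and a Lagrangian subspace of $W$ transversal to $L_t$ for all $t\in\Delta$. Use a basis $\zeta^1,\dots,\zeta^m$ of it as a frame over $\Delta$, and let $G(t)$ be the Gram matrix. Since the subspace is Lagrangian, the matrix $(\zeta^i,D\zeta^l)$ equals $\dot G/2$. For $\xi=\sum\lambda_i\zeta^i$ we obtain
$$
|D\xi|^2+(U\xi,\xi)=\langle G\dot\lambda,\dot\lambda\rangle+\frac12\frac d{dt}\langle\dot G\lambda,\lambda\rangle,\qquad
D=\frac d{dt}+\frac12G^{-1}\dot G .
$$
Conversely, these formulas define a CLS for any smooth positive definite path which agrees with $G$ near the ends of $\Delta$.

Along solutions $G\dot\lambda$ is constant, so the transition map across $\Delta$ depends only on $\int_\Delta C\,dt$, where $C=G^{-1}$. The paths $C$ with given integral and given germs at the ends form a convex set. On this set $P$ is constant. Hence the nullity of $h$ is constant, and so is its index.

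Parallel transport is induced by the connection $\mathrm d+\frac12G^{-1}\mathrm dG$ over the cone of positive definite matrices. This connection is metric, and its curvature at $G=I$ is $(S,S')\mapsto-\frac14[S,S']$. Commutators of symmetric matrices span $\mathfrak{so}(m)$. By the Ambrose--Singer theorem the holonomy group is $\mathrm{SO}(m)$. Inserting a loop at an interior point of the path $C$, we get a smooth path $C_1$ with the required parallel transport.

It remains to restore the integral. Reparametrize $C_1$, keeping its germs at the ends, so that it is constant on a subinterval filling almost all of $\Delta$. This changes neither its image nor its parallel transport. Take a smooth function $0\le\psi\le1$, supported in that subinterval, with $\int_\Delta(1-\psi)\,dt$ small. Then the matrix
$$
C_*=\Bigl(\int_\Delta\psi\,dt\Bigr)^{-1}\int_\Delta\bigl(C-(1-\psi)C_1\bigr)\,dt
$$
is positive definite. The path $(1-\psi)C_1+\psi C_*$ has the same integral as $C$. It differs from $C_1$ by an excursion along a segment and back, which does not affect parallel transport.\qed

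\subsection{Proof of Lemma \ref{lgr}}\label{a2}

The manifold $\mathscr G$ is connected. The Lagrangian subspaces containing a given line form a submanifold of codimension $m$. Hence those meeting a given subspace of dimension $s\le m$ non-trivially form a closed semialgebraic set of codimension at least $m-s+1$. In particular, on an open dense set,
\begin{equation}\label{gen}
\dim(L\cap K_{\pm1})\le\max\{0,\nu(\pm1)-m\}.
\end{equation}

The level sets of $r$ are semialgebraic, so $\mathscr G$ is a finite union of submanifolds on each of which $r$ is constant. Let $\Sigma$ be one of them, let $L\in\Sigma$, and put $F=L\cap P^{-1}L$. Recall that $T_L\mathscr G=(S^2L)^*$. The velocity of a curve $L^s$ through $L$ is the quadratic form $S(v)=\omega(v,\dot v)$, where $v^s\in L^s$ is any curve through $v$.

If the curve lies in $\Sigma$ and $v\in F$, we can take $v^s\in L^s\cap P^{-1}L^s$. Then $Pv^s\in L^s$, and so $S(Pv)=S(v)$. Thus $T_L\Sigma$ annihilates the image of the map
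$$
T\colon S^2F\to S^2L,\qquad T(v\cdot w)=Pv\cdot Pw-v\cdot w .
$$
Therefore $\rank T\le\operatorname{codim}\Sigma$.

If $\Sigma$ is open, then $T=0$, so $Pv=\pm v$ for each $v\in F$. Hence $F\subset K_1$ or $F\subset K_{-1}$. Together with \eqref{gen} this proves the first statement.

Suppose that $\operatorname{codim}\Sigma\le1$ and $r\ge2$ on $\Sigma$. Take a plane $F'\subset F$. The kernel of $T$ in $S^2F'$ has dimension at least two, so it contains a tensor of rank two. Since this tensor is $P$-invariant, $PF'=F'$. Let $\lambda_1,\lambda_2$ be the eigenvalues of $P|_{F'}$. At least two of the numbers $\lambda_1^2,\lambda_1\lambda_2,\lambda_2^2$ equal $1$, so some $\lambda_i$ is $\pm1$. Thus every $L\in\Sigma$ meets $K_1$ or $K_{-1}$ non-trivially.

If $\nu(\pm1)<m$, such subspaces form a set of codimension at least two, so no such $\Sigma$ exists. In this case the closed set $\{r\ge2\}$ is a finite union of submanifolds of codimension at least two, and its complement is connected.\qed

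\end{document}
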